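\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title[A Lower Bound of Optimal Order in the Shapiro Conjecture]
{A Lower Bound of Optimal Order in the B. and M. Shapiro Conjecture
for Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of finding the codimension 2 subspaces of $\mathbb{CP}^d$ that
meet $2d-3$ real tangents and one real secant of the rational normal curve
has degree $u_d$, a Catalan number. Some of its solutions may be non-real.
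Azar and Gabrielov gave an algorithm that bounds the number of real
solutions from below. We prove that for $d\ge4$ there are always at least
$u_{d-2}>u_d/16$ real solutions. We also show that the earlier bound is
$O(u_d/\sqrt{\kappa})$ when each of the two arcs cut off by the secant
contains at least $\kappa$ points of tangency, and that the constant $1/16$
cannot be replaced by one larger than $1/4$, even for large $d$.
\end{abstract}
\maketitle

\section{Introduction}

By a computation of Schubert, $2d-2$ general lines in $\mathbb{CP}^d$ are
met by
$$u_d=\frac1d\binom{2d-2}{d-1}$$
subspaces of codimension 2. When the lines are real, these subspaces need
not be. B. and M. Shapiro predicted that they are all real if the lines are
real tangents of the rational normal curve. This was established by Eremenko
and Gabrielov \cite{EG1}, and the corresponding statement for all
Grassmannians by Mukhin, Tarasov and Varchenko \cite{MTV}.

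For flag varieties the prediction is false, as Sottile \cite{So} discovered.
The simplest family of flag problems in which it fails amounts to replacing
one of the tangents by a secant.

\begin{prob}\label{problem}
Fix distinct points $y_1,\dots,y_{2d-3},r,s$ of $\mathbb{RP}^1$. Take the
tangents to the rational normal curve in $\mathbb{CP}^d$ at the points
$y_i$, and its secant through $r$ and $s$. Find the number $N$ of real
codimension $2$ subspaces that intersect these $2d-2$ lines.
\end{prob}

Solutions are counted without multiplicity. For generic data, $N$ is also
the number of real rational functions $f$ of degree $d$ with critical points
at all $y_i$ and with $f(r)=f(s)$, up to fractional linear transformations
of the target. Let $k$ be the number of points $y_i$ on one of the two arcs
with endpoints $r$ and $s$. Let $M(d,k)$ be the minimum of $N$ for given $d$
and $k$, so that $M(d,k)=M(d,2d-3-k)$.

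The case $k=0$ is monotone in the sense of \cite{RSSS}, and Eremenko,
Gabrielov, Shapiro and Vainshtein \cite{EGSV} showed that all solutions are
then real. For secants along disjoint intervals and arbitrary Grassmannians,
see Karp and Purbhoo \cite{KP}. For $1\le k\le 2d-4$, Azar and Gabrielov
\cite[Theorem 6.12]{AG} proved that $M(d,k)\ge A(d,k)$, where $A(d,k)$ is
the output of an algorithm that runs through $u_d$ planar diagrams, called
nets. They found $A(d,1)=u_d-2u_{d-1}$, described $A(d,2)$ combinatorially,
and tabulated $A(d,k)$ for $d\le14$. We know of no later improvement. The
lower bounds of Hein, Hillar and Sottile \cite{HHS} and of Mukhin and
Tarasov \cite{MT} concern a different situation, where all conditions are
imposed by osculating flags in a Grassmannian and some points of osculation
are complex conjugate.

Our main result says that a fixed proportion of the solutions is real,
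wherever the secant is placed.

\begin{thm}\label{main}
For all $d\ge4$ and all $k$,
$$M(d,k)\ \ge\ u_{d-2}\ >\ \frac{u_d}{16}.$$
\end{thm}

The bound of \cite{AG} does not have this property.

\begin{thm}\label{compare}
There is an absolute constant $C$ such that, for $1\le k\le 2d-4$,
$$A(d,k)\le \frac{C\,u_d}{\sqrt\kappa},\qquad \kappa=\min(k,2d-3-k).$$
\end{thm}

Thus Theorem \ref{main} improves on \cite{AG} as soon as $\kappa$ exceeds an
absolute constant, and by a factor of order at least $\sqrt\kappa$. In
particular, $A(d,k)$ is not sharp in general. In the other direction we have
the following.

\begin{thm}\label{upper}
Let $d\ge4$.

{\rm(i)} $M(d,k)\le u_d-2u_{d-1}$ for $1\le k\le 2d-4$, with equality for
$k=1$.

{\rm(ii)} $M(d,2)\le u_d-4u_{d-1}+4u_{d-2}$.
\end{thm}

By (ii), the bound $u_{d-2}$ is attained for $d=4$ and $d=5$, and
$$\frac1{16}<\frac{\min_kM(d,k)}{u_d}\le\frac14+o(1)\qquad(d\to\infty).$$
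These results give the order of magnitude of $M(d,k)$, uniformly in $d$ and
$k$. They do not give its exact value in general. We have not computed $C$,
and in the range tabulated in \cite{AG} one has $A(d,k)\ge u_{d-2}$.

We start from the construction of \cite{AG}: the free critical point of $f$
moves around the circle, and one follows the number of turns that $f$ makes
between $r$ and $s$. In \cite{AG} this number is estimated for each net
separately. Here it is summed over sets of nets. The sums are expressed
through problems of degrees $d-1$ and $d-2$, and are then controlled by
B\'ezout's theorem. In this way upper bounds for the smaller problems give a
lower bound for the original one.

\section{The Wronski map and nets.}

In this section we fix notation and state the results of \cite{EG1,EG2,AG}
on which the proof depends.

We identify $\mathbb{RP}^1$ with $\R/\pi\Z$ by $\xi=\tan x$, and choose
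representatives $r<s<r+\pi$. A \emph{form} of degree $e$ is a homogeneous
polynomial of degree $e$ in $\cos x$ and $\sin x$. Its roots are counted
modulo $\pi$. A \emph{pencil} of degree $e$ is a 2-dimensional complex space
$P$ of such forms, and a \emph{base point} of $P$ is a common root of its
elements. Pencils correspond to codimension 2 subspaces of $\mathbb{CP}^e$.
They form a Grassmannian of dimension $2e-2$, whose degree in the Pl\"ucker
embedding is $u_e$.

The Wronskian $W(p,q)=pq'-p'q$ of a basis of $P$ is a form of degree $2e-2$.
Up to a scalar it depends only on $P$, and we say that $P$ \emph{lies over}
it. The resulting Wronski map $\cW$ to $\mathbb{CP}^{2e-2}$ is finite, and
is linear in the Pl\"ucker coordinates. Let $\cH$ be the hyperplane section
$$p(r)q(s)-p(s)q(r)=0.$$
The solutions of Problem \ref{problem} are the pencils of degree $d$ in
$\cH$ whose Wronskian vanishes at every $y_i$.

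\begin{defn}
A real form of degree $2e-2$ is admissible if all its roots are real, of
multiplicity at most $2$, and neither $r$ nor $s$ is a double root.
\end{defn}

\begin{thm}[{\cite{EG1}, \cite[Theorem 2.13]{AG}}]\label{cover}
Over an admissible form of degree $2e-2$ there lie exactly $u_e$ pencils.
They are real, and $\cW$ is unramified at each of them.
\end{thm}

A path of admissible forms therefore has $u_e$ disjoint lifts, which we call
\emph{branches}. A base point $z$ of a pencil over an admissible $W$ is a
double root of $W$. If $W=\sin^2(x-z)\,W^*$, then the pencils over $W$ with
a base point at $z$ are exactly the $u_{e-1}$ pencils $P=\sin(x-z)P^*$ with
$P^*$ over $W^*$.

Label the roots of $W$, with multiplicity, as a nondecreasing sequence
$(z_j)_{j\in\Z}$ with $z_{j+2e-2}=z_j+\pi$. Suppose that they are simple,
and let $(p,q)$ be a real basis of a pencil over $W$. The set in the upper
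$\xi$-half-plane where $p/q\in\mathbb{RP}^1$ consists of $e-1$ disjoint arcs
that join the roots in pairs. This gives a noncrossing perfect matching of
$\Z/(2e-2)\Z$, the \emph{net} of the pencil. Its pairs are called
\emph{chords}.

\begin{thm}[{\cite[\S1]{EG2}, \cite[Lemma 3.3 and Remark 3.4]{AG}}]
\label{nets}
Over a form with simple real roots, each of the $u_e$ nets occurs once.
Let one root move while the others stay fixed, and label the roots so that
each $z_j$ varies continuously. Then the net is constant along each branch.
At a moment when $z_j=z_{j+1}$, the pencil has a base point if and only if
$\{j,j+1\}$ is a chord. In that case the net of $P^*$ is obtained by erasing
this chord.
\end{thm}

\section{The index of a pencil and bounds for its sums.}

In this section we attach an index to each pencil over an admissible form,
and deduce two inequalities for sums of indices from B\'ezout's theorem.

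For real forms $p,q$ with admissible Wronskian $W=W(p,q)$, put
$$L(p,q)=\frac1\pi\int_r^s\frac{W\,dx}{p^2+q^2}-\sum_z\sgn W''(z),$$
where $z$ runs over the base points in $(r,s)$. The singularities of the
integrand are removable. Up to normalization, $L$ is the argument increment
used in \cite{AG}, and the next lemma is a version of
\cite[Lemma 6.1 and Corollary 6.2]{AG}.

\begin{lem}\label{cont}
The function $L$ is continuous on the set of real pairs with admissible
Wronskian. It is an integer if and only if the pencil belongs to $\cH$.
\end{lem}

\begin{proof}
Put $F=p+iq$. The integrand is $\im(F'/F)$, so modulo $\pi$ the integral is
$\arg F(s)-\arg F(r)$. This gives the second statement.

For continuity it suffices to examine a short interval $J$ around a base
point $z\in(r,s)$. The zero of $F$ at $z$ is simple, since otherwise $W$
would vanish there to order at least $4$. For nearby pairs we may therefore
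write $F=(x-\zeta)F_1$, with $F_1$ holomorphic and without zeros near $J$,
and with $\zeta$ and $F_1$ depending continuously on the pair. Then
$$\frac{W}{p^2+q^2}=\frac{\im\zeta}{|x-\zeta|^2}+\im\frac{F_1'}{F_1}.$$
For the original pair the last term has the sign $\epsilon=\sgn W''(z)$ on
$J$, and this persists nearby. If $\zeta$ is real, it is a base point and
contributes $-\epsilon$ to $L$. If $\zeta$ is not real, there is no base
point in $J$. But $W$ still has a root in $J$, because all its roots are
real, so $\im\zeta$ has the sign $-\epsilon$. Hence the integral of the
first term over $J$ tends to $-\epsilon\pi$ as $\zeta\to z$.
\end{proof}

\begin{defn}
Let $P$ lie over an admissible form $W$ of degree $2e-2$. Choose a real
basis of $P$ with $W(p,q)=W$. The index of $P$ is
$$\ell(P,W)=\tfrac12\bigl(\lfloor L(p,q)\rfloor+\lceil L(p,q)\rceil\bigr).$$
We also put
$$G(W)=\sum_{P\ \mathrm{over}\ W}\ell(P,W),\qquad
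\delta(W)=\tfrac12u_e-G(W).$$
\end{defn}

Two such bases differ by an element of the connected group $SL_2(\R)$, so
the index is well defined by Lemma \ref{cont}. Let $\chi$ be the indicator
function of $(r,s)+\pi\Z$. Directly from the definition,
\begin{align}
\ell(P,-W)&=-\ell(P,W),\label{odd}\\
\ell(P,W)&=\ell(P^*,W^*)-\chi(z)\sgn W^*(z)\quad\text{if }P=\sin(x-z)P^*.
\label{base}
\end{align}

Let $v$ be a real form of degree $2e-3$ with real roots, and put
$$W_t(x)=v(x)\sin(t-x),\qquad\text{so that}\quad W_{t+\pi}=-W_t.$$
These forms lie on a line in $\mathbb{CP}^{2e-2}$. Its preimage under $\cW$
is a complex curve $S_v$. Suppose that $W_t$ is admissible for generic real
$t$. By Theorem \ref{cover}, the condition that the Wronskian vanish at such
a $t$ is a hyperplane that meets $S_v$ transversally in the pencils over
$W_t$. So the degree of any union of components of $S_v$ is the number of
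its points over $W_t$. In particular, $\deg S_v=u_e$.

\begin{lem}\label{jumps}
Let $P(t)$ be a branch over an interval on which $W_t$ is admissible. The
function $\ell(P(t),W_t)$ is locally constant, except at those $t$ for which
$P(t)$ is an isolated point of $S_v\cap\cH$. At such a $t$, each of its two
one-sided jumps is $\pm\frac12$.
\end{lem}

\begin{proof}
By Theorem \ref{cover}, $t$ is a holomorphic local coordinate on $S_v$ along
the branch. If the equation of $\cH$ vanishes identically on the branch,
then $L$ is a constant integer. Otherwise its zeros are isolated points of
$S_v\cap\cH$. At such a point $L$ is an integer, and at nearby points it is
close to this integer and different from it.
\end{proof}

\begin{lem}\label{bez1}
Suppose that the roots of $v$ are simple and different from $r$ and $s$.
Let $\ell_1(t),\dots,\ell_{u_e}(t)$ be the indices along the branches.
If $t_0,t_1,t_2$ is a monotone sequence with $|t_2-t_0|\le\pi$, then for
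every set $B$ of branches,
$$\sum_{\alpha\in B}\bigl(\ell_\alpha(t_2)-\ell_\alpha(t_1)\bigr)\le
\delta(W_{t_0}).$$
\end{lem}

\begin{proof}
Let $t$ run from $t_0$ through $t_1$ and $t_2$ to $t_0\pm\pi$. Let $V^+$ and
$V^-$ be the total increase and the total decrease of all the $\ell_\alpha$
along the way. A hyperplane meets $S_v$ in at most $u_e$ isolated points, so
$V^++V^-\le u_e$ by Lemma \ref{jumps}. (A point over $W_{t_0}$ contributes
$\frac12$ at each end.) By \eqref{odd}, $V^+-V^-=-2G(W_{t_0})$. Hence
$V^+\le\delta(W_{t_0})$, and the sum in question is at most $V^+$.
\end{proof}

The second inequality comes from a reducible curve.

\begin{lem}\label{bez2}
Let $e\ge3$, and let $W=\sin^2(x-z)\,W^*$ be an admissible form of degree
$2e-2$ whose only double root is $z$. If $W(r)W(s)\ne0$, then
$$|G(W)-G(W^*)|\le\tfrac12(u_e-u_{e-1}).$$
\end{lem}

\begin{proof}
Choose a root $t_0$ of $W^*$ with $t_0<z<t_0+\pi$, and write
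$W^*=v^*\sin(t_0-x)$. Put
$$v=\sin^2(x-z)\,v^*,\qquad W_t^*=v^*\sin(t-x),\qquad W_t=v\sin(t-x).$$
For $t\in[t_0,t_0+\pi]$ all these forms $W_t^*$ and $W_t$ are admissible,
except for $W_z$, which has a triple root.

We may assume that no pencil over $W_z$ belongs to $\cH$. Indeed, these
finitely many pencils have no base point at $r$, so the assumption holds
when $s$ is replaced by $s\pm\varepsilon$, for all small $\varepsilon>0$.
For a pencil over $W$ or $W^*$ we have $\partial L/\partial s\neq0$. Its
index for $s$ is therefore the mean of its indices for $s+\varepsilon$ and
$s-\varepsilon$, and the inequality for $s$ follows from the other two.

Consider $g(t)=G(W_t)-G(W_t^*)$ for $t\ne z$. We claim that $g$ takes the
same value just before and just after $z$. No pencil over a form close to
$W_z$ belongs to $\cH$. The forms obtained from $W_z$ by replacing the triple
root with roots $z_1\le z_2\le z_3$, not all equal, in a short interval
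around $z$, make up a connected set of admissible forms. By Theorem
\ref{cover} and Lemma \ref{cont}, $G$ is constant on this set. Also
$G(W_t^*)$ is constant near $t=z$, because no pencil over $W_z^*$ belongs to
$\cH$. The claim follows.

By \eqref{base}, on each of the intervals $[t_0,z)$ and $(z,t_0+\pi]$ the
function $g$ differs by a constant from the sum of the indices of those
pencils over $W_t$ that have no base point at $z$. These pencils lie on the
union of the components of $S_v$ whose generic member has no base point at
$z$. This union has degree $u_e-u_{e-1}$. By Lemma \ref{jumps} and the claim,
$$|g(t_0+\pi)-g(t_0)|\le u_e-u_{e-1}.$$
Finally, $g(t_0+\pi)=-g(t_0)$ by \eqref{odd}, and $g(t_0)=G(W)-G(W^*)$.
\end{proof}

\section{The one-parametric family and lower bounds for $k=0,1$.}

In this section we describe the family of \cite{AG} in our notation, and
recall how it settles the two smallest values of $k$.

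Put $n=2d-3$. Label the given points as an increasing sequence
$(y_i)_{i\in\Z}$ with $y_{i+n}=y_i+\pi$, so that the points in $(r,s)$ are
$y_1,\dots,y_k$, and $y_0<r<s<y_{k+1}$. Let $w$ be a real form of degree $n$
with these roots and with the sign $(-1)^i$ on $(y_i,y_{i+1})$. From now on
$$W_t(x)=w(x)\sin(t-x).$$
For $y_i\le t\le y_{i+1}$ we label the roots of $W_t$ by
\begin{equation}\label{labels}
z_j=y_j\quad(i-n<j\le i),\qquad z_{i+1}=t,\qquad z_{j+n+1}=z_j+\pi.
\end{equation}
Each $z_j$ is continuous in $t\in\R$. By Theorem \ref{nets}, each net
$\gamma$ on $\Z/(n+1)\Z$ determines a branch $P_\gamma(t)$. Write
$\ell_\gamma(t)=\ell(P_\gamma(t),W_t)$. Every pencil $P_\gamma(t)$ in $\cH$
is a real solution of Problem \ref{problem}.

At $t=y_i$ the roots $z_i$ and $z_{i+1}$ coincide, and
$W_{y_i}=\sin^2(x-y_i)\,w_i$, where
\begin{equation}\label{wi}
w_i(x)=\frac{w(x)}{\sin(y_i-x)},\qquad w_{i+n}=-w_i,\qquad
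\sgn w_i(y_i)=(-1)^{i+1}.
\end{equation}
If $\{i,i+1\}\in\gamma$, then $P_\gamma(y_i)=\sin(x-y_i)P^*$, and
\eqref{base} gives
\begin{equation}\label{collapse}
\ell_\gamma(y_i)=\ell(P^*,w_i)+(-1)^i\chi(y_i).
\end{equation}
As $\gamma$ runs over the $u_{d-1}$ nets that contain this chord, $P^*$ runs
over all pencils over $w_i$.

\begin{lem}[{\cite{EGSV}, \cite[Theorem 4.1]{AG}}]\label{small}
Let $d\ge3$. If $k=0$, then $N\ge u_d$. If $k=1$, then
$N\ge u_d-2u_{d-1}$.
\end{lem}

\begin{proof}
Choose $t_0\in(s,y_1)$ if $k=0$, and $t_0=y_1$ if $k=1$. Then $W_{t_0}\ge0$
on $[r,s]$. Suppose that neither $P_\gamma(t_0)$ nor $P_\gamma(t_0+\pi)$ has
a base point. Then $L$ is positive at $t_0$ and negative at $t_0+\pi$, so
$P_\gamma(t)\in\cH$ for some $t$ strictly between them. Different nets give
different solutions. For $k=0$ this applies to every net. For $k=1$ it
applies to the $u_d-2u_{d-1}$ nets that contain neither $\{0,1\}$ nor
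$\{1,2\}$.
\end{proof}

\section{The lower bound in the general case.}

In this section we prove Theorem \ref{main}. Its second inequality holds
because $u_d/u_{d-1}=4-6/d<4$.

Since $n$ is odd, after exchanging the two arcs if necessary we may assume
that $k=0$, or that $k$ is odd and $k\le n-2$. The recursion
$u_d=\sum_{i=1}^{d-1}u_iu_{d-i}$ shows that $u_d-2u_{d-1}\ge u_{d-2}$ for
$d\ge4$. By Lemma \ref{small}, it remains to treat the case
$$k\ \text{odd},\qquad 3\le k\le n-2.$$
Then $y_0<r<y_1<y_k<s<y_{k+1}<y_0+\pi$.

We follow the two disjoint chords $a=\{0,1\}$ and $b=\{k,k+1\}$. Put
$$J_a=[y_0,\ y_1+\pi],\qquad J_b=[y_k,\ y_{k+1}+\pi].$$
As $t$ runs through $J_a$, the chord $a$ starts collapsed at $y_0$, passes
over $r$, and collapses again at $y_1$. As $t$ runs through $J_b$, the chord
$b$ passes over $s$ in the same way, from $y_k$ to $y_{k+1}$. For a net
$\gamma$, let $J_\gamma$ be the union of the intervals $J_c$ with
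$c\in\{a,b\}$ a chord of $\gamma$. It is an interval or is empty. Let
$\Delta$ be the sum, over all $\gamma$, of the increments of $\ell_\gamma$
on $J_\gamma$.

\begin{lem}\label{flow}
$N\ge\Delta$.
\end{lem}

\begin{proof}
By Lemma \ref{jumps}, $\Delta$ is a sum of one-sided jumps $\pm\frac12$,
each of which occurs at a real solution. All the $J_\gamma$ lie in one
interval of length less than $2\pi$. So a given solution equals
$P_\gamma(t)$ with $t\in J_\gamma$ for at most two pairs $(\gamma,t)$. If
there are two, the values of $t$ differ by $\pi$, and by \eqref{odd} the
corresponding jumps have opposite signs. Hence the jumps from the left at
this solution contribute at most $\frac12$ to $\Delta$, and so do the jumps
to the right.
\end{proof}

Write $\delta_i=\delta(w_i)=\frac12u_{d-1}-G(w_i)$. Let $\Sigma_k$ be the
sum of $\ell(P,w_k)$ over the pencils over $w_k$ whose net joins $y_0$ to
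$y_1$. Let $\Sigma_1$ be the sum of $\ell(P,w_1)$ over the pencils over
$w_1$ whose net joins $y_k$ to $y_{k+1}$. Each sum has $u_{d-2}$ terms.

\begin{lem}\label{identity}
$\Delta=\delta_0+\delta_1+\delta_k+\delta_{k+1}+\Sigma_1+\Sigma_k-2u_{d-2}$.
\end{lem}

\begin{proof}
Note that $y_1+\pi=y_{n+1}$ and $y_{k+1}+\pi=y_{n+k+1}$, and that $n+1$ is
even. By \eqref{odd}, \eqref{wi} and \eqref{collapse}, the increments on
$J_a$ for the nets containing $a$ add up to
$$\bigl(u_{d-1}-G(w_1)\bigr)-G(w_0)=\delta_0+\delta_1.$$
Since $k$ is odd, the increments on $J_b$ for the nets containing $b$ add up
to
$$-G(w_{k+1})-\bigl(G(w_k)-u_{d-1}\bigr)=\delta_k+\delta_{k+1}.$$
For the $u_{d-2}$ nets containing both chords, the increment on
$J_a\cap J_b=[y_k,y_{n+1}]$ has been counted twice. By \eqref{labels}, at
$t=y_k$ the chord $a$ joins $y_0$ to $y_1$, and at $t=y_{n+1}$ the chord $b$
joins $y_k$ to $y_{k+1}$. By Theorem \ref{nets} and \eqref{collapse}, the
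amount to be subtracted is
$(u_{d-2}-\Sigma_1)-(\Sigma_k-u_{d-2})$.
\end{proof}

\begin{lem}\label{estimate}
We have
$$\Sigma_k+\delta_k+\delta_0\ge\tfrac32u_{d-2},\qquad
\Sigma_1+\delta_1+\delta_{k+1}\ge\tfrac32u_{d-2}.$$
\end{lem}

\begin{proof}
Let $(i,h,j)$ be $(0,1,k)$ or $(k+1,k,1)$. In both cases $h$ is odd, $y_h$
lies in $(r,s)$ and strictly between $y_i$ and $y_j$, and $|y_i-y_j|<\pi$.
The sum $\Sigma_j$ is taken over the pencils whose net joins $y_i$ to its
neighbor $y_h$. Consider the pencils of degree $d-1$ over the forms
$$U_\tau(x)=\frac{w(x)\sin(\tau-x)}{\sin(y_i-x)\sin(y_j-x)}.$$
We have $U_{y_i}=w_j$ and $U_{y_j}=w_i$. Let $B$ be the set of branches whose
net at $\tau=y_i$ does \emph{not} join $y_i$ to $y_h$, and let $\beta(\tau)$
be the sum of their indices. Then
\begin{equation}\label{e1}
\beta(y_i)=G(w_j)-\Sigma_j=\tfrac12u_{d-1}-\delta_j-\Sigma_j.
\end{equation}

The form $U=U_{y_h}$ equals $\sin^2(x-y_h)\,U^*$, where
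$$U^*(x)=\frac{w_h(x)}{\sin(y_i-x)\sin(y_j-x)}.$$
At $x=y_h$ the numerator is positive by \eqref{wi} and the denominator is
negative. By \eqref{base}, the indices of the pencils over $U$ with a base
point add up to $G(U^*)+u_{d-2}$. By Theorem \ref{nets}, the remaining
pencils over $U$ are those on the branches in $B$. Lemma \ref{bez2} now gives
\begin{equation}\label{e2}
\beta(y_h)=G(U)-G(U^*)-u_{d-2}\le\tfrac12u_{d-1}-\tfrac32u_{d-2}.
\end{equation}
Finally, Lemma \ref{bez1} with $(t_0,t_1,t_2)=(y_j,y_h,y_i)$ gives
\begin{equation}\label{e3}
\beta(y_i)-\beta(y_h)\le\delta(U_{y_j})=\delta_i.
\end{equation}
From \eqref{e1}, \eqref{e2} and \eqref{e3} we obtain
$\Sigma_j+\delta_j+\delta_i\ge\frac32u_{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{flow}, \ref{identity} and \ref{estimate},
\[
N\ge\Delta\ge3u_{d-2}-2u_{d-2}=u_{d-2}.\qedhere
\]
\end{proof}

\section{Comparison with the bound of Azar and Gabrielov.}

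In this section we prove Theorem \ref{compare} by estimating the output of
the algorithm of \cite{AG} on a random net. The letter $C$ denotes absolute
constants, and the constants in $O(1)$ are absolute as well.

We shall need the ballot numbers
$$B(\mu,h)=\frac{h+1}{\mu+1}\binom{\mu+1}{(\mu-h)/2},$$
taken to be zero unless $0\le h\le\mu$ and $\mu-h$ is even. They count the
walks from $0$ to $h$ with $\mu$ steps $\pm1$ that stay nonnegative.
Equivalently, they count standard Young tableaux with $\mu$ boxes in two rows
whose lengths differ by $h$.

Fix a net $\gamma$. For an interval $I$ of at most $2d-2$ integers, let
$m(I)$ be the number of chords with exactly one end in $I$. Let
$c(I)=\sum(-1)^i$, the sum being over the chords $\{i,j\}$, $i<j$, with both
ends in $I$. In the notation of \cite[Definition 5.3]{AG}, these numbers are
$m$ and $\pm(O-E)$.

The algorithm lets $t$ make $2d-2$ turns. The passages of $t$ through $r$
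and $s$ divide this motion into $4d-4$ cyclically ordered stages. During
stage $j$, the labels of the roots in $(r,s)$ form an interval $I_j$ of $k$
or $k+1$ integers, which does not depend on $\gamma$. From one stage to the
next, the two ends of $I_j$ move alternately by one step. Put $m_j=m(I_j)$
and $c_j=c(I_j)$. We use the following two features of the algorithm.

(a) It assigns to stage $j$ two integers which, for one of the two
orientations of the target circle, satisfy
$$\mathcal L_j=c_j-\tfrac12m_j+O(1),\qquad
\mathcal U_j=c_j+\tfrac12m_j+O(1).$$
For the estimates coming from the arc $(r,s)$, this is read off from
\cite[Theorems 5.16 and 5.17]{AG}, where the number of vertices is
$m+2O+2E$. The algorithm also subtracts the estimates for the complementary
arc from the increment on the whole circle. The result has the same form,
because the $m_j$ chords joining the two arcs contribute to that increment
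with alternating signs.

(b) It selects certain stages, alternately called max and min points. Each
pair $j,j'$ of consecutive selected stages contributes a positive integer
$\nu$, equal to $\mathcal L_j-\mathcal U_{j'}+1$ or to
$\mathcal L_{j'}-\mathcal U_j+1$ \cite[Lemmas 6.8 and 6.9]{AG}. If
$V(\gamma)$ is the sum of these contributions, then
\begin{equation}\label{defA}
A(d,k)=\frac1{2d-2}\sum_\gamma V(\gamma).
\end{equation}

To produce a random net we use the standard cyclic matching of parentheses.
Let $(\sigma_i)_{i\in\Z}$ be a uniformly chosen sequence of signs with period
$2d-2$ and with sum zero over a period. Match each $+$ with a later $-$ in
the way that parentheses are matched. Every net arises from $d$ sequences,
one for each of the $d$ regions into which its chords cut the half-plane, so
the resulting net $\gamma$ is uniform. Put
$$H(I)=\sum_{i\in I}\sigma_i,\qquad
X(I)=\frac12\sum_{i\in I}(-1)^i\sigma_i.$$

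\begin{lem}\label{words}
We have $|c(I)-X(I)|\le2$ and $m(I)\le2\max_{J}|H(J)|$, where $J$ runs over
the subintervals of $I$.
\end{lem}

\begin{proof}
A $+$ at $i\in I$ that is matched with a later $-$ in $I$ contributes,
together with it, $(-1)^i$ to both $c(I)$ and $X(I)$. Delete all such pairs.
What remains is a word $-\cdots-+\cdots+$ whose letters stand at positions
of alternating parity. It contributes at most $1$ in absolute value to
$X(I)$. The chords with both ends in this word are nested, and their left
ends are consecutive letters of it. So they contribute at most $1$ in
absolute value to $c(I)$. The length of the word is at least $m(I)$ and at
most $2\max_J|H(J)|$.
\end{proof}

For a stage $i$ and an integer $1\le T\le4d-4$, let
$$R_{i,T}=1+\max_J\bigl(|H(J)|+|X(J)|\bigr),$$
where $J$ runs over the intervals that lie within distance $2T$ of one of
the ends of $I_i$.

\begin{lem}\label{moments}
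$\E R_{i,T}^{9/2}\le CT^{9/4}$ and $\E(m_i+1)^{-5/2}\le C\kappa^{-5/4}$.
\end{lem}

\begin{proof}
The positions involved in $R_{i,T}$ are covered by a bounded number of
blocks of length at most $\min(T,d-1)$. By Stirling's formula, any prescribed
pattern on a block of length $\mu\le d-1$ has probability at most
$C2^{-\mu}$. So the first estimate follows from the corresponding one for
independent signs, which is a consequence of the inequalities of Doob and
Khintchine.

For the second, let $\mu=|I_i|$. Both $\mu$ and $2d-2-\mu$ are at least
$\kappa$, and one of them is at least $d-1$. Since
$B(\mu,h)\le C(h+1)2^\mu\mu^{-3/2}$ and $u_d\ge 4^dd^{-3/2}/C$, the
probability that $m_i=h$ is
$$\frac{B(\mu,h)B(2d-2-\mu,h)}{u_d}\le C(h+1)^2\kappa^{-3/2}.$$
Thus the values $h\le\sqrt\kappa$ contribute at most $C\kappa^{-5/4}$ to the
expectation. The larger values contribute at most $\kappa^{-5/4}$.
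\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Consider consecutive selected stages $j<j'$, and let $T$ be the power of $2$
with $T\le j'-j<2T$. By (a) and (b),
$$1\le\nu\le|c_j-c_{j'}|-\tfrac12m_j+C.$$
Let $j\le i<j'$. When an end of an interval moves across an interval $J$,
the value of $m$ changes by at most $m(J)$, and that of $X$ by $\pm X(J)$.
By Lemma \ref{words}, $|c_j-c_{j'}|$ and $|m_i-m_j|$ are at most $CR_{i,T}$.
Consequently $\nu\le CR_{i,T}$ and $m_i+1\le CR_{i,T}$. Distributing $\nu$
equally among these stages $i$, we get
$$V(\gamma)\le C\sum_T\sum_i\frac1T
\min\left(R_{i,T},\ \frac{R_{i,T}^{9/4}}{(m_i+1)^{5/4}}\right),$$
where $T\le 4d-4$ runs over the powers of $2$ and $i$ over all stages. By
Lemma \ref{moments} and the Cauchy--Schwarz inequality, the expectation of
the minimum is at most $C\min(T^{1/2},T^{9/8}\kappa^{-5/8})$. Therefore
$$\E V\le C(4d-4)\Bigl(\sum_{T\le\kappa}T^{1/8}\kappa^{-5/8}
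+\sum_{T>\kappa}T^{-1/2}\Bigr)\le\frac{C(4d-4)}{\sqrt\kappa}.$$
By \eqref{defA}, $A(d,k)=u_d\,\E V/(2d-2)$, and the theorem follows.
\end{proof}

\section{Upper bounds and the cases $k=1,2$.}

In this section we prove Theorem \ref{upper} by letting most of the points
$y_i$ collide. We return to the coordinate $\xi$, so that pencils consist of
polynomials of degree at most $d$.

Let $Y=\sum_y\mu_y\,y$ be an effective divisor of degree $2d-3$ on
$\mathbb{RP}^1\setminus\{r,s\}$, whose part in $(r,s)$ has degree $k$.
A \emph{$Y$-solution} is a pencil in $\cH$ whose Wronskian has the divisor
$Y+\theta$ for some point $\theta$. If $\theta$ is not in the support of $Y$,
and $p/q$ has local degree $h_y+1$ at $y$, we give the solution the
\emph{weight} $\prod_yB(\mu_y,h_y)$. For a non-real solution $\theta$ is
non-real by \cite{EG1}, so the weight is defined.

\begin{lem}\label{collide}
If there are finitely many $Y$-solutions, and the non-real ones have total
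weight at least $K$, then $M(d,k)\le u_d-K$.
\end{lem}

\begin{proof}
Vanishing of the Wronskian to order $\mu$ at $y$ is given by $\mu$
hyperplanes. They meet the Grassmannian in the union of the Schubert
varieties $X_\lambda(y)$, $|\lambda|=\mu$, of the osculating flag at $y$
\cite{EH}. This intersection is proper. By Pieri's formula and the linear
independence of the Schubert classes, $X_\lambda(y)$ occurs in it with
multiplicity $B(\mu,\lambda_1-\lambda_2)$. Hence the multiplicity of a
non-real $Y$-solution, as a point of the intersection of the Grassmannian
with $2d-2$ hyperplanes, is at least its weight.

Now split the points of $Y$ into nearby distinct real points. The
intersection remains finite, of total multiplicity $u_d$. By conservation of
number, points of total multiplicity at least $K$ stay close to the non-real
$Y$-solutions, and so are not real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
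(i) By symmetry we may assume that $k$ is even. Let $Y$ consist of the simple
point $1$ and of the points $0$ and $\infty$ with the odd multiplicities
$\mu=k-1$ and $\mu'=2d-3-k$. Take $s=2$, and $r$ generic and slightly larger
than $-2$. Genericity ensures that $\cH$ contains no component of the curve
defined by $Y$, so the number of $Y$-solutions is finite.

For odd $h\le\min(\mu,\mu')$ put $e=h+1$ and
$$f(\xi)=\xi^{e}\,\frac{1+(v-e/2)(\xi-1)}{1+(v+e/2)(\xi-1)},
\qquad v\in\mathbb C\setminus\R.$$
Then $f'(1)=0$, and $f$ has local degree $e$ at $0$ and at $\infty$. Its
numerator and denominator, multiplied by $\xi^{(\mu-h)/2}$, span a non-real
pencil whose Wronskian vanishes on $Y$. With $\rho=1/(r-1)$, the equation
$f(r)=f(2)$ becomes
$$(2v+1+\rho)^2=\frac{2^e(1-\rho-e)^2-r^e(1-\rho+e)^2}{2^e-r^e}.$$
Since $e$ is even and $1-\rho>0$, the right side is negative for all our
values of $e$ once $r$ is close enough to $-2$. So each $h$ gives two
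non-real solutions. Their total weight is
$$2\sum_hB(\mu,h)B(\mu',h)=2B(2d-4,0)=2u_{d-1}.$$
Lemma \ref{collide} gives the inequality, and Lemma \ref{small} gives
equality for $k=1$.

(ii) Take $r=-1$ and $s=1$. Let $Y$ consist of $\infty$ with multiplicity
$2d-7$ and of the four real roots of
$$\omega(\xi)=\xi^4-9\xi^2+3.$$
Two of these roots lie in $(-1,1)$. Since $\cW$ is finite, there are finitely
many $Y$-solutions with $\theta=\infty$. The others have a Wronskian of
degree $5$, and hence a basis $(p,q)$ of degrees $(6,0)$, $(5,1)$ or $(4,2)$.
Put $f=p/q$.

\textbf{Case 1:} degrees $(6,0)$. Here $f'$ is proportional to
$(\xi-\theta)\omega$, and $f(1)=f(-1)$ forces $\theta=0$. There is at most
one solution.

\textbf{Case 2:} degrees $(5,1)$, which requires $d\ge5$. Let $q=\xi-t$.
The residue of $f'$ at $t$ vanishes, so up to a constant factor
$$f'(\xi)=\frac{\omega(\xi)\bigl(\omega'(t)(\xi-t)-\omega(t)\bigr)}
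{(\xi-t)^2}.$$
Conversely, each non-real $t$ defines a pencil of this type. Integration
shows that the equation of $\cH$ is
$$(t^2-1)\bigl(f(1)-f(-1)\bigr)=-2(t^4-11t^2+35)=0.$$
It has four distinct non-real roots. Each gives a solution of weight
$B(2d-7,3)$.

\textbf{Case 3:} degrees $(4,2)$. Write $q=\xi^2+a\xi+b$ and
$p=\xi^4+c\xi^3+g\xi+h$. Divisibility of the Wronskian by $\omega$ is
equivalent to
\begin{gather*}
h=-3,\qquad ac=-9-2b,\qquad g=3bc+27a+9c,\\
(9b-2)a+(b^2+3b-1)c=0.
\end{gather*}
Given these equations, the equation of $\cH$ becomes
$$35a+(4b+13)c=0.$$
There is one solution with $a=c=0$. Otherwise the determinant of the last two
equations vanishes, that is, $b^2+4b+9=0$. Each of the two non-real roots $b$
gives two solutions, with $c^2=35(9+2b)/(4b+13)$. These four solutions have
weight $B(2d-7,1)$.

Thus the number of $Y$-solutions is finite, and the non-real ones have total
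weight
$$4B(2d-7,1)+4B(2d-7,3)=4B(2d-6,2)=4(u_{d-1}-u_{d-2}).$$
Lemma \ref{collide} completes the proof.
\end{proof}

\begin{rem}
For $d=4,5,6$ the bound in Theorem \ref{upper}{\rm(ii)} equals $1,2,6$.
These are also the values of $A(d,2)$ in \cite[Table 1]{AG}, so they are the
exact values of $M(d,2)$. For $d=7$ the two bounds give
$18\le M(7,2)\le20$.
\end{rem}

\end{document}
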